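\documentclass{amsart}

\usepackage{amssymb,mathrsfs}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SP}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\glie}{\mathfrak{g}}
\newcommand{\elie}{\mathfrak{e}}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathscr{C}}

\newtheorem{theorem}{Theorem}
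\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
  Let $G$ be a simply connected quasisimple algebraic group in good
  characteristic $p$, and let the unipotent $u \in G$ and the
  nilpotent $X \in \Lie(G)$ correspond under a Springer isomorphism.
  In very good characteristic, $u$ and $X$ are known to have the same
  Jordan block sizes on the adjoint module. We determine exactly when
  they have the same block sizes on \emph{every tilting module}.

  For exceptional groups this fails in just four cases: the regular
  class of $E_7$ for $p=5$ and $p=7$, and the classes $E_7$ and
  $E_8(a_3)$ of $E_8$ for $p=7$. For classical groups it holds if and
  only if the block sizes on the natural module lie in an explicit
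  finite set depending only on $p$. For $p=3$ this set is
  $\{1,2,3,4,5,7,11,13\}$.
\end{abstract}

\title{Tilting Jordan blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, and
let $G$ be a simply connected quasisimple group over $k$ for which $p$
is good. Fix a unipotent $u \in G$ and a nilpotent
$X \in \glie=\Lie(G)$ which correspond under a Springer isomorphism.
By the \emph{partition} of $u$ or of $X$ on a $G$-module we mean its
list of Jordan block sizes.

McNinch \cite[Theorem 10]{Mc} proved that $\Ad(u)$ and $\ad(X)$ have
the same partition when $p$ is very good and $u$ has order $p$. He
removed the condition on the order for classical groups and for $G_2$,
and it is now known to be unnecessary in every type; see Premet and
Stewart \cite[Theorem 4.1]{PS}. The comparison has also been made for
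some other modules. Lawther found that the partitions agree on the
minimal modules of the exceptional groups, with one exception
\cite[Corollary 1.2]{St}. For a classical group with natural module
$V$, Korhonen \cite{Ko1} treated the composition factors of
$V \otimes V^\vee$. The partitions agree on $\bw^d V$ and $\Sym^d V$
for $d<p$, but can differ for $d=p=2$
\cite[Theorem 21, Example 22]{Mc}.

In very good characteristic the adjoint module, the minimal modules
and the $\bw^d V$ are all tilting modules. We decide, for every $G$,
every good $p$ and every class, whether $u$ and $X$ have the same
partition on all tilting modules. Let $\PP_p$ consist of the positive
integers
\begin{equation}
  \label{eq:P1}
  mp+r \qquad \text{with} \quad m \ge 0, \quad 0 \le r<p, \quad
  m-1 \le r \le p-m,
\end{equation}
together with
\begin{equation}
  \label{eq:P2}
  p^2+\lfloor p/2 \rfloor (p-1) \qquad \text{and} \qquad
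  p^2+\lceil p/2 \rceil (p-1).
\end{equation}
Thus $\PP_p$ contains $1,\dots,2p-1$ and $2p+1$, but not $2p$. For
instance,
\begin{gather*}
  \PP_2=\{1,2,3,5\}, \qquad \PP_3=\{1,\dots,5,7,11,13\}, \\
  \PP_5=\{1,\dots,9,11,12,13,17,33,37\}.
\end{gather*}

For classical $G$, we prove in Theorem \ref{thm:classical} that
\emph{the partitions agree on all tilting modules if and only if every
part of the partition of $X$ on $V$ lies in $\PP_p$.} For exceptional
$G$, we prove in Theorem \ref{thm:exceptional} that \emph{they agree
on all tilting modules except precisely when}
\begin{itemize}
\item \emph{$G=E_7$, $p \in \{5,7\}$ and $X$ is regular, or}
\item \emph{$G=E_8$, $p=7$ and $X$ has type $E_7$ or $E_8(a_3)$.}
\end{itemize}
The exception with $p=5$ is Lawther's. The three with $p=7$ cannot be
seen on the adjoint or minimal modules; they appear on simple modules
of dimensions $912$ and $3875$. One consequence is that McNinch's
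theorem for elements of order $p$ holds for every tilting module
(Corollary \ref{cor:final}). For classical groups, and in some
exceptional cases, this consequence also follows from the work of
Hague and McNinch \cite{HM} on good filtration subgroups. The set
$\PP_2$ can also be extracted from the formulas for exterior squares
in \cite{GL,Ko2}.

The tools are developed in \S\ref{sec:balanced}. By semicontinuity and
a theorem of Fossum, the modules on which the partitions agree are
closed under direct summands and tensor products. Proposition
\ref{prop:reduction} then transfers the question from $X$ to an
element of the reductive centralizer of $X^{[p]}$, acting on the
multiplicity spaces of the Jordan blocks of $X^{[p]}$.

Several ingredients are borrowed. The multiplicity spaces are the
components of the semisimplification functor of \cite{BC,EO}, which is
applied to $G$-modules in \cite{BFRSW}. For classical groups we use
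Howe duality in the manner of Mathieu and Papadopoulo \cite{MP}. For
exceptional groups we take the known results on adjoint and minimal
modules as input, and we reach the other fundamental weights through
tensor and exterior powers, following a method of Donkin
(see \cite{vdK}).

\section{Simple groups and tilting modules}

Modules are rational and finite dimensional, and $M^\vee$ is the dual
of $M$. Simple roots and fundamental weights $\varpi_i$ are numbered
as in Bourbaki. Once a co-character has been fixed, $M(i)$ denotes its
$i$-th weight space on $M$.

\subsection{Springer isomorphisms}

Fix a $G$-equivariant isomorphism $\theta:\NN \to \UU$ from the
nilpotent variety to the unipotent variety. By a result of Serre
\cite[Appendix]{McO}, the induced bijection on orbits does not depend
on $\theta$. It preserves Bala--Carter labels, and for a classical
group it preserves partitions on the natural module. When $p$ is very
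good we choose $\theta$ so that $\theta(X^{[p]})=\theta(X)^p$; see
\cite[Proposition 3]{Mc}. We will use the following known result.

\begin{prop}[{\cite[Theorem 4.1]{PS}, \cite[Corollary 1.2]{St}}]
  \label{prop:known}
  Let $G$ be exceptional. Then $\theta(X)$ and $X$ have the same
  partition on $\glie$. For $G \neq E_8$, their partitions on the
  minimal module, of dimension $7$, $26$, $27$ or $56$, differ if and
  only if $G=E_7$, $p=5$ and $X$ is regular.
\end{prop}

\subsection{Tilting modules}

For a dominant weight $\lambda$ of a connected reductive group, write
$L(\lambda)$, $\nabla(\lambda)$ and $T(\lambda)$ for the simple,
induced and indecomposable tilting modules, and put
$\chi(\lambda)=\ch\nabla(\lambda)$. We need the following facts; where
no other source is named, see \cite{Do} or \cite[II.E]{Ja}.
\begin{enumerate}
\item[T1.] Tilting modules are determined by their characters, and are
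  closed under duals, summands and tensor products. If $\lambda$ is a
  maximal weight of a tilting module, then $T(\lambda)$ is a summand
  of it. In particular, each $T(\lambda)$ for $G$ is a summand of a
  tensor product of modules $T(\varpi_i)$. The indecomposable tilting
  modules of a direct product are the outer tensor products of those
  of the factors.
\item[T2.] A tilting $G$-module remains tilting on restriction to a
  Levi subgroup or, if $p>2$, to the centralizer of an involution
  \cite{vdK}.
\item[T3.] Let $L$ be a standard Levi subgroup, and suppose that
  $\lambda+\lambda'-\mu$ lies in the root lattice of $L$. Then the
  multiplicity of $T(\mu)$ as a summand of
  $T(\lambda)\otimes T(\lambda')$ is the same for $G$ as for $L$. This
  follows by truncation \cite[Proposition 1.5]{Do}.
\item[T4.] The exterior algebra $\bw V$ is tilting for $\GL(V)$ and,
  if $p>2$, for $\SP(V)$ and $\SO(V)$ \cite{AR}.
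\item[T5.] (Howe duality \cite{AR,Do,MP}.) Let $\lambda$ be a
  partition with at most $b$ rows and at most $a$ columns. The
  multiplicity space (\S\ref{sub:mult}) of $T(\lambda)$ in the tilting
  $\GL_b$-module $\bw(k^a\otimes k^b)$ is the simple $\GL_a$-module
  whose highest weight is the transpose of $\lambda$.
\end{enumerate}
We also use freely that $\bw^d M$ and $\Sym^d M$ are summands of
$M^{\otimes d}$ for $d<p$, and that $k$ is a summand of
$M\otimes M^\vee$ when $p \nmid \dim M$.

\subsection{The group $\SL_2(k)$}

Let $S=\SL_2(k)$, and let $e,f \in \Lie(S)$ be the standard upper and
lower triangular nilpotent matrices. We grade $S$-modules by the
weights of the diagonal torus. For $d<p$ we have $T(d)=L(d)$, and both
$e$ and $1+e \in S$ act on it with one block. For $d \ge p-1$, the
module $T(d)$ is a summand of $L(p-1)\otimes T(d-p+1)$, so all blocks
of $e$ and of $1+e$ on it have size $p$.

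\begin{lem}
  \label{lem:sl2}
  Let $1 \le a \le p$, and let $S \to \SL_a$ be given by $L(a-1)$.
  \begin{enumerate}
  \item Each indecomposable tilting $\SL_a$-module is a summand of a
    tensor power of $k^a$, and hence is tilting for $S$.
  \item If $p-a<d<p$, all blocks of $e$ and of $1+e$ on $\Sym^d k^a$
    have size $p$. If $d=p-a$, each has exactly one smaller block,
    whose size is $1$ for odd $a$ and $p-1$ for even $a$.
  \end{enumerate}
\end{lem}

\begin{proof}
  The fundamental modules are the $\bw^i k^a$ with $i<a\le p$, which
  gives (1). For (2), evaluate characters at $\zeta=\exp(\pi\sqrt{-1}/p)$
  and put $[n]=\sin(n\pi/p)/\sin(\pi/p)$. The value for $T(j)$ is $0$
  if $j \ge p-1$. Otherwise it is $[j+1]\ge 1$, with equality only for
  $j=0$ and $j=p-2$. The value for the tilting module $\Sym^d k^a$ is
  $\prod_{i=1}^d [a+i-1]/[i]$. This is $0$ if $d>p-a$ and $1$ if
  $d=p-a$. In the latter case the only summand $T(j)$ with $j<p-1$ is
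  a single $L(0)$ or $L(p-2)$. These coincide if $p=2$. For odd $p$
  they are distinguished by the parity of the weights, which is that
  of $(p-a)(a-1) \equiv a-1$.
\end{proof}

\section{Balanced modules}
\label{sec:balanced}

\subsection{Linked pairs}

Let $H$ be a linear algebraic group, $u \in H$ unipotent and
$X \in \Lie(H)$ nilpotent. Say that $(u,X)$ is \emph{linked} if there
is a morphism $\gamma:\mathbf{A}^1 \to H$ with $\gamma(0)=1$ and
$\gamma'(0)=X$, such that $\gamma(t)$ is conjugate to $u$ for all
$t \neq 0$.

In a product of general or special linear groups, $(1+X,X)$ is linked
by $\gamma(t)=1+tX$. The pair $(\theta(X),X)$ is always linked in $G$.
In type $A$ this follows from the previous example. In the other types
$\glie$ is a simple module, so $d\theta_0$ is a non-zero scalar $\xi$,
and we may take $\gamma(t)=\theta(tX/\xi)$.

For an $H$-module $M$ and $i \ge 0$, put
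\[
  \delta_M(i)=\rk\bigl((u-1)^i \text{ on } M\bigr)
  -\rk\bigl(X^i \text{ on } M\bigr).
\]
Call $M$ \emph{balanced} for $(u,X)$ if $\delta_M=0$, that is, if $u$
and $X$ have the same partition on $M$.

\begin{prop}
  \label{prop:closure}
  Let $(u,X)$ be linked in $H$, and let $M$ and $N$ be $H$-modules.
  \begin{enumerate}
  \item $\delta_M \ge 0$.
  \item $M \oplus N$ is balanced if and only if $M$ and $N$ both are.
  \item If $M$ and $N$ are balanced, so are $M^\vee$ and $M\otimes N$.
  \item If $M \otimes M^\vee$ is balanced, so is $M$.
  \end{enumerate}
\end{prop}

\begin{proof}
  The operator $(\gamma(t)-1)/t$ on $M$ is polynomial in $t$, with
  value $X$ at $t=0$. So (1) follows from the semicontinuity of rank.
  Since $\delta_{M\oplus N}=\delta_M+\delta_N$, (1) implies (2).

  In (3) the claim on duals is clear. The claim on tensor products is
  Fossum's theorem \cite{Fo}, \cite[Corollary 18]{Mc}: for nilpotent
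  matrices $x$ and $y$, the matrices $(1+x)\otimes(1+y)-1$ and
  $x\otimes 1+1\otimes y$ are similar.

  In (4), the hypothesis shows that $u-1$ and $X$ have centralizers of
  equal dimension in $\GL(M)$. By (1), $X$ lies in the closure of the
  $\GL(M)$-orbit of $u-1$. Hence the two orbits coincide.
\end{proof}

We will often apply (2) and (3) without comment. Call $X \in \NN$
\emph{totally balanced} if every tilting $G$-module is balanced for
$(\theta(X),X)$. By T1, it is enough that each $T(\varpi_i)$ be
balanced.

\subsection{Multiplicity spaces}
\label{sub:mult}

Let $\CC$ be the category of vector spaces $M$ equipped with a
nilpotent operator $Y$, with tensor product given by
$Y\otimes 1+1\otimes Y$. Let $J_n$ be the block of size $n$.

Let $I$ be an indecomposable object of $\CC$, or of a category of
tilting modules. The \emph{multiplicity space} $\mu_I(M)$ is the
quotient of $\Hom(I,M)$ by the subspace of maps which are not split
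injections. Call a $k$-linear functor $F$ to vector spaces
\emph{reduced} if it kills every non-isomorphism between
indecomposable objects. For such $F$, evaluation is a natural
isomorphism
\begin{equation}
  \label{eq:reduced}
  \bigoplus_I \mu_I(M)\otimes F(I) \longrightarrow F(M),
\end{equation}
as one sees by taking $M$ indecomposable.

For modules $A$ and $A'$ over a group, write $A \sim A'$ if they have
the same indecomposable summands, disregarding multiplicities. This
relation is preserved by tensor products and by additive functors. By
\eqref{eq:reduced}, if two reduced functors $F$ and $F'$ vanish on the
same indecomposables, then $F(M)\sim F'(M)$ as modules for any group
acting on the object $M$.

On $\CC$, the functor $\mu_{J_j}$ is isomorphic to
\[
  \Phi_j(M)=\Phi_j(M,Y)=
  (\ker Y\cap \im Y^{j-1})/(\ker Y\cap \im Y^{j}).
\]
Put $\Phi=\bigoplus_{p\nmid j}\Phi_j$. The semisimplification of $\CC$
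has as its simple objects the $J_j$ with $p \nmid j$, and the quotient
functor is monoidal \cite{BC,EO}. Concretely, for $p \nmid j$ there is
a natural isomorphism
\begin{equation}
  \label{eq:tensor}
  \Phi_j(M\otimes N)\cong \bigoplus_{p\nmid a,\ p\nmid b}
  \Phi_a(M)\otimes\Phi_b(N)\otimes\Phi_j(J_a\otimes J_b).
\end{equation}
If $p \nmid ab$, then $J_a\otimes J_b$ has a block of size prime to
$p$. Therefore
\begin{equation}
  \label{eq:tensor-sim}
  \Phi(M\otimes N)\sim\Phi(M)\otimes\Phi(N).
\end{equation}

Suppose that $M$ is graded and that $Y$ has degree $2$. Then $M$ is a
sum of graded blocks. The \emph{center} of such a block is the mean of
its degrees. Call $M$ \emph{centered} if every block of size prime to
$p$ has center $0$. Equivalently, $\Phi_j(M)$ is concentrated in
degree $j-1$ whenever $p \nmid j$. Tilting $S$-modules are centered
for $e$.

\begin{lem}
  \label{lem:power}
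  Let $(M,X)$ be an object of $\CC$ with $m_i$ blocks of size $i$.
  \begin{enumerate}
  \item On $\Phi_j(M,X^p)$ we have $X^p=0$, and for $0<s<p$ the number
    of blocks of $X$ of size $s$ is $m_{(j-1)p+s}+m_{(j+1)p-s}$.
  \item If $M$ is a graded block with center $c$, then each block of
    $X$ on $\Phi_j(M,X^p)$ has center $c+(j-1)p$.
  \item $\Phi(\Phi(M,X^p),X)\sim\Phi(M,X)$ as modules for any group
    acting on $(M,X)$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Let $M=k[x]/(x^n)$, where $n=mp+r$ and $0\le r<p$. Then
  $\Phi_{m+1}(M,X^p)$ has basis $x^{mp},\dots,x^{n-1}$, so it is
  $J_r$. If $m \ge 1$, then $\Phi_m(M,X^p)$ has basis
  $x^{n-p},\dots,x^{mp-1}$, so it is $J_{p-r}$. The other $\Phi_j$
  vanish. This proves (1) and (2).

  Grade every $J_n$ with center $0$. By (2), the values of the functor
  $\Phi_s(\Phi_j(-,X^p),X)$ on the $J_n$ all lie in the single degree
  $(j-1)p+s-1$. A non-isomorphism $J_n \to J_{n'}$ is a sum of maps of
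  positive degree, so this functor is reduced. Since $m$ or $m+1$ is
  prime to $p$, the space $\Phi(\Phi(J_n,X^p),X)$ is non-zero exactly
  when $r \neq 0$. This gives (3).
\end{proof}

\subsection{Passing to the $p$-th power}

\begin{prop}
  \label{prop:reduction}
  Let $(u,X)$ be linked in $H$, and put $Y=X^{[p]}$. Let $M$ be an
  $H$-module, graded by a co-character of $H$. Assume the following
  for the operators on $M$.
  \begin{enumerate}
  \item[(a)] $u$ and $X$ are sums of operators of degree $\ge 0$. Let
    $u_0$ and $X_0$ be their parts of degree $0$.
  \item[(b)] $Y$ has degree $2$, and for some $\xi \in k^\times$ the
    operator $u^p-1-\xi Y$ is a sum of operators of degree $>2$.
  \item[(c)] $M$ is balanced for $(u^p,Y)$, and $(M,Y)$ is centered.
  \end{enumerate}
  Then $u_0$ and $X_0$ commute with $Y$. For $p \nmid j$, let
  $\delta_j$ be the function $\delta$ for the pair $(u_0,X_0)$ acting
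  on $\Phi_j(M,Y)$. Then
  \begin{equation}
    \label{eq:delta}
    \delta_j(s)=\delta_M((j-1)p+s)+\delta_M((j+1)p-s)
    \qquad (0\le s\le p),
  \end{equation}
  and $\delta_j(s)=0$ for $s \ge p$. In particular, $M$ is balanced
  for $(u,X)$ if and only if $\Phi(M,Y)$ is balanced for $(u_0,X_0)$.
\end{prop}

\begin{proof}
  Put $D=u^p-1=(u-1)^p$. The first claim follows by taking the terms
  of degree $2$ in $uD=Du$ and $XY=YX$.

  Filter $M$ by the subspaces $\bigoplus_{l \ge i}M(l)$. For a
  subspace $A$, let $\gr A\subset M$ be the span of the lowest terms
  of its elements. By (b) we have $\gr\ker D\subset\ker Y$ and
  $\gr\im D^i\supset\im Y^i$. By (c) the dimensions agree, so these
  are equalities. It follows that
  \[
    \gr(\ker D\cap\im D^i)\subset \ker Y\cap\im Y^i .
  \]
  This is again an equality, since the dimension of either side is the
  number of blocks of size $>i$. Thus $\Phi_j(M,D)$ has a $u$-stable
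  filtration with associated graded space $\Phi_j(M,Y)$, on which $u$
  induces $u_0$. For $p \nmid j$ this graded space lies in a single
  degree. So $u$ on $\Phi_j(M,D)$ is similar to $u_0$ on
  $\Phi_j(M,Y)$. For the same reason, $X$ acts on $\Phi_j(M,Y)$ as
  $X_0$.

  The second difference of $\delta_M$ at $i \ge 1$ is the number of
  blocks of size $i$ for $u$, minus the number for $X$. By Lemma
  \ref{lem:power}(1), applied to $u-1$ and to $X$, the two sides of
  \eqref{eq:delta} have the same second differences for $0<s<p$, and
  $\delta_j(s)=0$ for $s \ge p$. By (c), $\delta_M$ vanishes on
  multiples of $p$. So both sides vanish at $s=0$ and $s=p$, and
  \eqref{eq:delta} follows.

  Since $\delta_M \ge 0$, we see that $\delta_j=0$ if and only if
  $\delta_M$ vanishes on the interval $[(j-1)p,(j+1)p]$. These
  intervals, for $p\nmid j$, cover all non-negative integers.
\end{proof}

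\section{Tilting Jordan blocks for classical groups}

\begin{theorem}
  \label{thm:classical}
  Let $G$ be $\SL(V)$, $\SP(V)$ or $\Spin(V)$, with $p>2$ in the last
  two cases. Then $X \in \NN$ is totally balanced if and only if every
  part of its partition on $V$ lies in $\PP_p$.
\end{theorem}

The main step is to decide when $\bw V$ is balanced. We begin by
explaining where $\PP_p$ comes from.

\subsection{The set $\PP_p$}

Define $S$-modules $B_n$ of dimension $n$ by $B_0=0$, by $B_n=L(n-1)$
for $1\le n\le p$, and for larger $n$ by
\begin{equation}
  \label{eq:B}
  B_{mp+r}=(B_r\otimes B_{m+1})\oplus(B_{p-r}\otimes B_m)
  \qquad (0\le r<p).
\end{equation}
This formula is then also valid for $mp+r\le p$. Let $c(n)-1$ be the
highest weight of $B_n$. If $c(n)\le p$, then $B_n$ is a direct sum of
modules $L(b-1)$ with $b \le c(n)$, and $b=c(n)$ occurs.

\begin{lem}
  \label{lem:P}
  We have $c(n)\le p$ if and only if $n \in \PP_p$.
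\end{lem}

\begin{proof}
  For $n \le p$ we have $c(n)=n$ and $n \in \PP_p$. For $m \ge 1$,
  \[
    c(mp+r)=\max\{c(m)+p-r-1,\ c(m+1)+r-1\},
  \]
  where the second entry is omitted if $r=0$. By induction, $c(n)\ge2$
  for $n \ge 2$. So for $n=mp+r>p$, the condition $c(n)\le p$ is
  equivalent to
  \begin{equation}
    \label{eq:c}
    c(m)-1\le r\le p+1-c(m+1);
  \end{equation}
  when $r=0$, both conditions fail. For $m<p$ this is \eqref{eq:P1}.

  Now let $m=m'p+r'$ with $m'\ge1$ and $0\le r'<p$. Then
  \[
    c(m)\ge c(m')+p-r'-1 \qquad\text{and}\qquad
    c(m+1)\ge c(m'+1)+r'.
  \]
  Condition \eqref{eq:c} requires $c(m)+c(m+1)\le p+2$, which forces
  $m'=1$. In that case $c(m)=\max\{p-r',r'+1\}$ and
  $c(m+1)=\max\{p-r'-1,r'+2\}$. Hence \eqref{eq:c} holds exactly when
  $p-1\le 2(r'+1)\le p+1$ and $r=p-r'-1$. Then
  $n=p^2+(r'+1)(p-1)$, and we obtain \eqref{eq:P2}.
\end{proof}

\subsection{Some unbalanced modules}

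In this paragraph $E$ is a vector space of dimension $a$, and
\[
  a\le p, \qquad b\le p, \qquad a+b\ge p+2.
\]
The word ``balanced'' refers to a regular unipotent $u_0\in\GL(E)$ and
a regular nilpotent $X_0\in\mathfrak{gl}(E)$. The case $(a,b)=(p,2)$
of the next lemma, where the module is $\mathfrak{psl}(E)$ up to a
twist, is due to Korhonen \cite{Ko1}.

\begin{lem}
  \label{lem:hook}
  The simple $\GL(E)$-module $L(b,1^{p-b})$ is not balanced.
\end{lem}

\begin{proof}
  For $p-a<i\le p$, let $L_i$ and $\nabla_i$ be the simple and induced
  modules of highest weight $(i,1^{p-i})$, and put $L_{p-a}=0$. Then
  $\nabla_{p-a+1}=\Sym^{p-a}E\otimes\bw^aE$, and $L_p$ is the
  Frobenius twist of $E$. We use the standard exact sequences
  \begin{gather}
    \label{eq:koszul}
    0\to\nabla_i\to\Sym^iE\otimes\bw^{p-i}E\to\nabla_{i+1}\to0
    \qquad (i<p),\\
    \label{eq:hookfactors}
    0\to L_i\to\nabla_i\to L_{i-1}\to0 .
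  \end{gather}
  The first comes from the Koszul complex. The second follows by
  induction from Jantzen's sum formula \cite[II.8.19]{Ja}, whose value
  here is $\ch\nabla_{i-1}-\ch\nabla_{i-2}+\cdots$.

  Regard these as $k[t]/(t^p)$-modules, with $t$ acting either as
  $u_0-1$ or as $X_0$. We work in the stable category, where
  isomorphism is written $\simeq$. The Heller shift satisfies
  $\Omega J_s=J_{p-s}$. By Lemma \ref{lem:sl2}(2), the middle term of
  \eqref{eq:koszul} is free and
  $\nabla_{p-a+1}\simeq\Omega^{a-1}J_1$. Hence
  $\Omega^{p-i}\nabla_i\simeq J_1$ for all $i$.

  Let $K_i$ be the module without free summands such that
  $K_i\simeq\Omega^{p-i}L_i$. Shifting and rotating
  \eqref{eq:hookfactors} gives a triangle $K_{i-1}\to K_i\to J_1\to$.
  Therefore:
  \begin{itemize}
  \item[($*$)] every module stably isomorphic to $K_{i-1}$ embeds with
    codimension $1$ in a module stably isomorphic to $K_i$.
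  \end{itemize}
  In particular $\dim K_i\le\dim K_{i-1}+1$, and in case of equality
  $K_{i-1}$ embeds in $K_i$.

  First let $t=X_0$. This acts as $0$ on $L_p$, so
  $K_p=J_1^{\oplus a}$. Since $K_{p-a}=0$, equality holds at each of
  the $a$ steps. Thus $K_b=J_1^{\oplus(a+b-p)}$.

  If $L_b$ were balanced, we would have the same $K_b$ for $t=u_0-1$.
  Applying ($*$) $p-b$ times would embed $K_b$ in a module of
  dimension $a$ stably isomorphic to $L_p$, which is now $J_a$. Such a
  module is isomorphic to $J_a$, and so has simple socle. This is
  impossible, because $a+b-p\ge2$.
\end{proof}

\begin{prop}
  \label{prop:unbalanced}
  The $\GL(E)$-module $\Phi(\bw^p(E\otimes L(b-1)),e)$ is not
  balanced.
\end{prop}

\begin{proof}
  Identify $L(b-1)$ with $k^b$. As a $\GL_b$-module,
  $\bw^p(E\otimes k^b)$ is a sum of modules $T(\lambda)$, where
  $\lambda$ is a partition of $p$. A partition of $p$ which is not a
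  hook is a $p$-core, so it is not linked to a hook. Hence the
  summands indexed by the hooks $\lambda_j=(p-j+1,1^{j-1})$,
  $1\le j\le b$, add up to a $\GL(E)\times\GL_b$-summand $M$.

  By T1, $T(\lambda_j)$ is a summand of
  $\Sym^{p-j}k^b\otimes\bw^jk^b$. So $\Phi(T(\lambda_j),e)=0$ for
  $j<b$, by Lemma \ref{lem:sl2}(2). By the same lemma, $\Phi$ does not
  vanish on the simple module
  $T(\lambda_b)=\Sym^{p-b}k^b\otimes\bw^bk^b$. Thus $\Phi$ is reduced
  on the category of direct sums of the $T(\lambda_j)$. By
  \eqref{eq:reduced} and T5, $\Phi(M,e)\sim L(b,1^{p-b})$. Now apply
  Lemma \ref{lem:hook}.
\end{proof}

\subsection{Exterior algebras}

Let $(V,X)$ be an object of $\CC$. Put $u=1+X$ and $Y=X^p$, so that
$u^p=1+Y$. Write $V$ as a sum of blocks $k[x]/(x^n)$. Let $\tau$ be
the co-character which gives each block center $0$, and let $B$ be the
sum of the corresponding modules $B_n$.

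Under $Y$, a block of size $mp+r$ becomes
$(k^r\otimes J_{m+1})\oplus(k^{p-r}\otimes J_m)$. The two summands are
generated by $1,\dots,x^{r-1}$ and by $x^r,\dots,x^{p-1}$. Doing this
for each block and discarding zero terms, we get
\[
  (V,Y)=\bigoplus_i W_i\otimes J_{m_i}, \qquad a_i=\dim W_i\le p .
\]
Let $C=\prod_i\GL(W_i)$, and let $\sigma$ be the co-character which
gives each $J_{m_i}$ center $0$. The following can be read off from
the monomial basis. The operator $X$ is a sum of operators of
$\sigma$-degree $\ge0$. Its part $X_0$ of degree $0$ lies in $\Lie(C)$
and has a single block on each $W_i$. Finally $\tau=p\sigma+\tau_0$,
where $\tau_0$ is a co-character of $C$ giving each $(W_i,X_0)$ center
$0$. In particular, (a) and (b) of Proposition \ref{prop:reduction}
hold on every $\GL(V)$-module, with $u_0=1+X_0$.

Let $S'$ be a second copy of $S$. Choose a homomorphism $S'\to C$ for
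which $W_i\cong L(a_i-1)$, which takes $e'$ to $X_0$, and which
restricts to $\tau_0$ on the diagonal torus. Consider the
$C\times S$-module
\[
  B'=\bigoplus_i W_i\otimes B_{m_i}.
\]
By \eqref{eq:B}, its restriction to the diagonal of $S'\times S$ is
$B$.

\begin{prop}
  \label{prop:exterior}
  Suppose that $c(n)\le p$ for every block size $n$ of $(V,X)$. Let
  $E$ be any vector space, and put $M=\bw(E\otimes V)$. Then:
  \begin{enumerate}
  \item $M$ is balanced for $(1+X,X)$;
  \item $(M,X)$ is centered for $\tau$;
  \item $\Phi(M,X)\sim\Phi(\bw(E\otimes B),e)$ as $\GL(E)$-modules.
  \end{enumerate}
\end{prop}

\begin{proof}
  We use induction on the largest block size, for all $E$ at once.
  Recall that $\bw$ takes direct sums to tensor products. If no block
  is larger than $p$, then $(V,X)\cong(B,e)$, and all three claims
  follow from Lemma \ref{lem:sl2}(1).

  In general, the hypothesis says that $a_i+c(m_i)\le p+1$ for all
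  $i$. So the induction hypothesis applies to $(V,Y)$, and $M$
  satisfies (c) of Proposition \ref{prop:reduction}. Put
  $M'=\bw(E\otimes B')$. Apply (3) to each $J_{m_i}$, with
  $E\otimes W_i$ in place of $E$, and use \eqref{eq:tensor-sim}. This
  gives
  \begin{equation}
    \label{eq:step}
    \Phi(M,Y)\sim\Phi(M',e)
    \qquad\text{as $\GL(E)\times C$-modules.}
  \end{equation}
  Note that (c) and \eqref{eq:step} required only that $c(m_i)\le p$
  for all $i$.

  As a $C\times S$-module, $M'$ is a tensor product of modules
  $\bw(W_i\otimes L(b-1))$ with $a_i+b\le p+1$. When $a+b\le p+1$, the
  dominant weights of $\GL_a\times\GL_b$ on $\bw(k^a\otimes k^b)$ lie
  in the closure of the lowest alcove. That module is therefore
  tilting for $\GL_a\times\GL_b$, by the linkage principle. By T1 and
  Lemma \ref{lem:sl2}(1), $M'$ is tilting for $C\times S$ and for
  $S'\times S$. So \eqref{eq:step} shows that $\Phi(M,Y)$ is tilting
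  for $C$ and for $S'$. It is then balanced for $(1+X_0,X_0)$, by
  Lemma \ref{lem:sl2}(1). Proposition \ref{prop:reduction} now gives
  (1).

  Let $p\nmid j$. On $\Phi_j(M,Y)$ we have $X=X_0$, and the
  $\tau$-degree exceeds the $\tau_0$-degree by $(j-1)p$. This space is
  tilting for $S'$, so its blocks of size prime to $p$ have
  $\tau$-center $(j-1)p$. By Lemma \ref{lem:power}, every graded block
  of $(M,X)$ of size prime to $p$ contributes such a block for some
  $j$ prime to $p$, and so has center $0$. This proves (2).

  On tilting $S'\times S$-modules, consider the functors
  $\Phi(\Phi(-,e),e')$ and $\Phi(-,e'+e)$. Each is non-zero on an
  outer tensor product $T(d')\otimes T(d)$ exactly when
  $d,d'\le p-2$. Those modules are simple, so both functors are
  reduced. With Lemma \ref{lem:power}(3) and \eqref{eq:step}, we get
  \[
    \Phi(M,X)\sim\Phi(\Phi(M,Y),X_0)\sim\Phi(\Phi(M',e),e')
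    \sim\Phi(M',e'+e).
  \]
  The last term is $\Phi(\bw(E\otimes B),e)$, which proves (3).
\end{proof}

\begin{cor}
  \label{cor:exterior}
  The module $\bw V$ is balanced for $(1+X,X)$ if and only if all
  block sizes of $(V,X)$ lie in $\PP_p$.
\end{cor}

\begin{proof}
  Sufficiency follows from Lemma \ref{lem:P} and Proposition
  \ref{prop:exterior}. For the converse, we use induction on the
  largest block size. If $J_n$ is a block of $V$, then $\bw J_n$ is a
  summand of $\bw V$ for the product of the general linear groups of
  the blocks. So we may take $V=J_n$ with $n>p$.

  Suppose that $\bw V$ is balanced. Taking $p$-th powers, we see that
  it is balanced for $(1+Y,Y)$. By induction, $c(m_i)\le p$ for all
  $i$. As noted in the previous proof, Proposition
  \ref{prop:reduction} and \eqref{eq:step} then apply with $E=k$. They
  show that $\Phi(\bw B',e)$ is balanced for $(1+X_0,X_0)$.

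  If $c(n)>p$, then for some $i$ the integer $b=c(m_i)$ satisfies
  $a_i+b\ge p+2$. But $\bw^p(W_i\otimes L(b-1))$ is a summand of
  $\bw B'$, and this contradicts Proposition \ref{prop:unbalanced}.
  Hence $c(n)\le p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classical}]
  On $V$, the element $\theta(X)$ is $\GL(V)$-conjugate to $1+X$. By
  Corollary \ref{cor:exterior}, it suffices to show that $X$ is
  totally balanced if and only if $\bw V$ is balanced. One implication
  is T4.

  Suppose that $\bw V$ is balanced. By T1 and T4, each $T(\varpi_i)$
  is a summand of $\bw V$ unless it is a spin or half-spin module. Let
  $\Sigma$ be the spin module in type $B$, and the sum of the two
  half-spin modules in type $D$. Then $\Sigma\otimes\Sigma^\vee$ is
  isomorphic to the even Clifford algebra of $V$ in the first case,
  and to the full Clifford algebra in the second. As $p>2$, it is a
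  summand of $\bw V$. So $\Sigma$ is balanced by Proposition
  \ref{prop:closure}(4).
\end{proof}

\section{Tilting Jordan blocks for exceptional groups}

In this section $G$ is exceptional, so $p\ge5$, and $p\ge7$ for $E_8$.
For $G \neq E_8$, let $V$ be the minimal module. Both $V$ and $\glie$
are simple tilting modules.

\begin{theorem}
  \label{thm:exceptional}
  An element $X\in\NN$ is totally balanced if and only if $(G,p,X)$
  does not occur in the following table. In each case listed, the
  module in the last column is not balanced.
  \[
    \begin{array}{c|c|c|l}
      G & p & \text{orbit of } X & \text{module}\\
      \hline\hline
      E_7 & 5 & E_7 & T(\varpi_7),\ \text{of dimension } 56\\
      E_7 & 7 & E_7 & T(\varpi_2),\ \text{of dimension } 912\\
      E_8 & 7 & E_7 \text{ or } E_8(a_3) &
        T(\varpi_1),\ \text{of dimension } 3875
    \end{array}
  \]
\end{theorem}

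\subsection{Fundamental weights}

\begin{lem}
  \label{lem:fundamental}
  Each $T(\varpi_i)$ is a summand of a tensor product of copies of
  $\glie$ and, for $G \neq E_8$, of $V$ and $V^\vee$, provided that
  for $p=7$ we also allow the factor $T(\varpi_2)$ in type $E_7$ and
  the factor $T(\varpi_1)$ in type $E_8$.
\end{lem}

\begin{proof}
  The following tilting modules have the highest weights indicated.
  \[
    \begin{array}{c|cccccccc}
      &\varpi_1&\varpi_2&\varpi_3&\varpi_4&\varpi_5&\varpi_6&\varpi_7&\varpi_8\\
      \hline
      G_2&V&\glie\\
      F_4&\glie&\bw^2\glie&\bw^2V&V\\
      E_6&V&\glie&\bw^2V&\bw^3V&\bw^2V^\vee&V^\vee\\
      E_7&\glie&&\bw^2\glie&\bw^4V&\bw^3V&\bw^2V&V\\
      E_8&&&\bw^2T(\varpi_1)&\bw^5\glie&\bw^4\glie&\bw^3\glie&\bw^2\glie&\glie
    \end{array}
  \]
  All exterior powers here have degree less than $p$. So by T1, only
  the three gaps remain.

  In $E_7$, apply T3 to the Levi subgroup of type $A_6$. Then
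  $T(\varpi_2)$ is a summand of $\glie\otimes V$ if $k$ is a summand
  of $k^7\otimes(k^7)^\vee$, which is so for $p\neq7$. In $E_8$, the
  Levi subgroup of type $D_7$ shows in the same way that $T(\varpi_1)$
  is a summand of $\glie\otimes\glie$ if $p\nmid14$. The Levi subgroup
  of type $A_7$ shows that $T(\varpi_2)$ is a summand of
  $T(\varpi_1)\otimes\glie$, since $p\nmid8$.
\end{proof}

Together with Propositions \ref{prop:known} and \ref{prop:closure},
this proves Theorem \ref{thm:exceptional} unless $p=7$ and $G$ is
$E_7$ or $E_8$. \emph{We assume that we are in one of these two cases
until the end of \S\ref{sub:e8}.} Put
\[
  N=T(\varpi_2) \text{ for } E_7, \qquad
  M=T(\varpi_1) \text{ for } E_8 .
\]
These are simple Weyl modules, of dimensions $912$ and $3875$
\cite{Lu}. By the lemma, $X$ is totally balanced if and only if $N$,
respectively $M$, is balanced. From now on $V$ is the $56$ dimensional
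module for $E_7$, and $U$ is the natural module for a factor of type
$A_1$.

By T1 and T2, restrictions to centralizers of involutions can be read
from the branching rules in characteristic $0$ \cite{McKP}. For
$A_1E_7\subset E_8$ we obtain
\begin{equation}
  \label{eq:A1E7}
  \begin{aligned}
    \glie&=\Sym^2U\oplus\elie_7\oplus(U\otimes V),\\
    M&=\bw^2V\oplus(\Sym^2U\otimes\elie_7)\oplus(U\otimes V)
       \oplus(U\otimes N).
  \end{aligned}
\end{equation}

\subsection{Reduction to six orbits}
\label{sub:six}

\begin{lem}
  \label{lem:subgroup}
  Let $H$ be a Levi subgroup of $G$ or the centralizer of an
  involution, and let $\prod_i H_i$ be the simply connected cover of
  its derived group, with each $H_i$ quasisimple. Suppose that
  $X=\sum_i X_i$ with $X_i\in\Lie(H_i)$. Then $\theta(X)$ is the image
  of $(\theta_i(X_i))_i$, for Springer isomorphisms $\theta_i$ of the
  $H_i$. If every $X_i$ is totally balanced, then so is $X$.
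\end{lem}

\begin{proof}
  On taking fixed points of a torus or of an involution, $\theta$
  restricts to an equivariant isomorphism between the nilpotent and
  unipotent varieties of $H$. The covering has degree at most $2$, so
  it is separable and identifies these varieties with those of
  $\prod_i H_i$. The $i$-th component of $\theta$ is invariant under
  $H_j$ for $j\neq i$. Since $H_j$ has a dense nilpotent orbit, this
  component depends only on $X_i$. This proves the first claim. The
  second follows from T1, T2 and Proposition \ref{prop:closure}.
\end{proof}

A classical factor $H_i$ has type $A_l$ with $l\le7$, or type $D_l$
with $l\le8$. The block sizes of $X_i$ on the natural module are then
at most $15$ and different from $14$, so they lie in $\PP_7$. Thus
$X_i$ is totally balanced when $H_i$ is classical. We already know the
same for type $E_6$.

Every nilpotent orbit of $E_7$ other than the first three in
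\eqref{eq:six} meets a proper Levi subalgebra or the Lie algebra of
the involution centralizer $A_1D_6$. Every orbit of $E_8$ other than
the last three meets the Lie algebra of $D_8$ or of $A_1E_7$. See
\cite[Tables 5.12, 5.21, 5.24]{Th}. For the six remaining orbits, put
$Y=X^{[7]}$. Its orbit is as follows \cite{La}.
\begin{equation}
  \label{eq:six}
  \begin{array}{l|l}
    X & Y\\
    \hline
    E_7 & A_2+3A_1\\
    E_7(a_1) & 4A_1\\
    E_7(a_2) & (3A_1)'
  \end{array}
  \qquad\qquad
  \begin{array}{l|l}
    X & Y\\
    \hline
    E_8 & A_4+A_2+A_1\\
    E_8(a_1) & A_3+A_2+A_1\\
    E_8(a_2) & 2A_2+2A_1
  \end{array}
\end{equation}
(One can also read this from the weighted Dynkin diagram of $X$. In
the corresponding grading, the $7$-th power map
$\glie(2)\to\glie(14)$ has surjective differential $\ad(X)^6$ at $X$,
so $Y$ is a generic element of $\glie(14)$.) For $E_7$, the partitions
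of the three elements $X$ on $V$ are \cite{St}
\begin{equation}
  \label{eq:56}
  (28,14^2), \qquad (22,14^2,6), \qquad (18,16,10,8,4).
\end{equation}

Fix $X$ in one of the six orbits, and put $u=\theta(X)$. Then $Y$ is
regular in the Lie algebra of a Levi subgroup whose simple factors are
groups $\SL_a$ with $a\le5$. Let $\psi:S\to G$ be the product of the
representations $L(a-1)$, arranged so that $d\psi(e)=Y$. Its
restriction $\sigma$ to the diagonal torus is a co-character
associated with $Y$, and from now on all gradings are by $\sigma$. The
centralizer of $Y$ is smooth, and equals $C\ltimes R$. Here $C$ is the
centralizer of $\psi(S)$, and $R$ lies in the unipotent radical of the
parabolic subgroup defined by $\sigma$; see \cite{McO}. Let $u_0$ and
$X_0$ be the projections of $u$ and $X$ to $C$ and $\Lie(C)$.

Call an $S\times C^\circ$-module $A$ \emph{admissible} if $\Phi(A,e)$
is balanced for $(u_0,X_0)$. This notion applies to the modules for
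any subgroup of $G$ containing $\psi(S)C^\circ$. One such subgroup is
$C_G(z)$, where $z=\sigma(-1)$.

\begin{lem}
  \label{lem:admissible}
  The pair $(u_0,X_0)$ is linked in $C^\circ$. Admissible modules are
  closed under direct sums, summands and tensor products. Every
  tilting $G$-module satisfies the hypotheses of Proposition
  \ref{prop:reduction}, and so is balanced if and only if it is
  admissible.
\end{lem}

\begin{proof}
  The curve $\gamma(t)=\theta(tX/\xi)$ centralizes $X$, so it lies in
  $C_G(Y)^\circ$. Choose a co-character $\tau$ with
  $\Ad\tau(s)X=s^2X$. Conjugation by $\tau(s)$ takes $\gamma(t)$ to
  $\gamma(s^2t)$. Now $\tau(s)\sigma(s^{-7})$ lies in $C_G(Y)^\circ$,
  and $\sigma$ acts trivially on $C_G(Y)/R$. Hence the projections of
  the $\gamma(t)$ with $t\neq0$ are conjugate in $C^\circ$. This
  proves the first claim. The second follows from
  \eqref{eq:tensor-sim} and Proposition \ref{prop:closure}.

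  Hypothesis (a) of Proposition \ref{prop:reduction} follows from the
  structure of $C_G(Y)$. On any $G$-module write
  $\theta(tY)=\sum_i t^iD_i$. Then $D_0=1$ and $D_1=\xi Y$, and $D_i$
  has degree $2i$ by equivariance. As $u^p=\theta(Y)$, this gives (b).
  Finally, $Y$ is totally balanced by Lemma \ref{lem:subgroup}, and
  tilting $G$-modules are tilting for $S$ by T2 and Lemma
  \ref{lem:sl2}(1). This gives (c).
\end{proof}

In particular $\glie$ is admissible, and so is $V$ when $G=E_7$.

\subsection{Type $E_7$}

\begin{proof}[Proof of Theorem \ref{thm:exceptional} for $E_7$ with $p=7$]
  By \S\ref{sub:six}, only three orbits need to be considered.

  \emph{The orbits $E_7(a_1)$ and $E_7(a_2)$.} By \eqref{eq:56}, the
  blocks of $Y$ on $V$ have size at most $4$, and both parities occur.
  So $z$ is a non-central involution, and $H=C_G(z)$ has type
  $A_1D_6$. Let $W$ and $\Sigma_\pm$ be the natural and half-spin
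  modules for $D_6$, labelled so that
  \[
    V=(U\otimes W)\oplus\Sigma_+, \qquad
    \glie=\Sym^2U\oplus\bw^2W\oplus(U\otimes\Sigma_-).
  \]
  Then $U\otimes W$, $U\otimes\Sigma_-$, $\Sigma_+$ and $U\otimes U$
  are admissible.

  By T1, an indecomposable tilting $H$-module is a summand of some
  \[
    U^{\otimes i}\otimes W^{\otimes j}\otimes
    \Sigma_-^{\otimes l}\otimes\Sigma_+^{\otimes m}.
  \]
  The kernel of $\SL_2\times\Spin_{12}\to H$ acts trivially on it, so
  $i+j+l$ is even. Since $k$ is a summand of $U\otimes U$, we may
  assume that $i\ge j+l$. The displayed module is then a tensor
  product of copies of the four admissible modules above. Thus all
  tilting $H$-modules are admissible, and $N$ is balanced.

  \emph{The regular orbit.} Here $\sigma=2\varpi_2^\vee$, and its
  centralizer has derived group $\SL(W)$, where $W=V(3)=\Phi_4(V)$ has
  dimension $7$. The group $C^\circ$ is $G_2\subset\SL(W)$; see
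  \cite{LT} and \cite[Table 10.2]{LS}. By \eqref{eq:56} and Lemma
  \ref{lem:power}(1), $X_0$ has no block of size less than $7$ on $W$.
  So $X_0$ has a single block on $W$. The same holds for $u_0$, since
  $V$ is admissible.

  The weights of $\sigma$ on $N$ are odd and at most $7$. As
  $G_2$-modules, $N(7)=k$ and $N(5)=\bw^3W$. The weight $5$ has
  multiplicity $2$ in the $S$-module $T(7)$. Hence, in terms of the
  weights of $G_2$,
  \[
    \ch\Phi_6(N)=\ch\bw^3W-2\chi(0)
    =\chi(2\varpi_1)+\chi(\varpi_1)-\chi(0).
  \]
  For $p=7$, the Weyl module of highest weight $2\varpi_1$ has
  composition factors $L(2\varpi_1)$, of dimension $26$, and $k$
  \cite{Lu}. It follows that $\Phi_6(N)$ has composition factors
  $L(2\varpi_1)$ and $W$, and that these do not extend each other. So
  $\Phi_6(N)=L(2\varpi_1)\oplus W$.

  On the other hand, $\mathfrak{psl}(W)=L(2\varpi_1)\oplus\bw^2W$ as a
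  $G_2$-module. This is not balanced, by Lemma \ref{lem:hook} with
  $(a,b)=(7,2)$, whereas $\bw^2W$ is balanced. So $L(2\varpi_1)$ is
  not balanced. Hence $N$ is not admissible, and not balanced.
\end{proof}

\subsection{Type $E_8$}
\label{sub:e8}

One orbit will require a calculation inside $E_7$.

\begin{lem}
  \label{lem:a1a1}
  Let $Y\in\elie_7$ have type $A_3+A_2+A_1$, and define
  $\psi:S\to E_7$ as in \S\ref{sub:six}. Let $C_1$ be the connected
  centralizer of $\psi(S)$ in $E_7$. Then $C_1\cong\PGL_2$, we have
  $\Phi_6(V)=L(2)$, and $\Phi_6(N)$ is a tilting $C_1$-module.
\end{lem}

\begin{proof}
  Here $\sigma=2\varpi_5^\vee$. Its centralizer has derived group
  $\SL(P)\times\SL(Q)$, where $\dim P=5$ and $\dim Q=3$. The group
  $C_1$ is $\PGL_2$, embedded so that $P=L(4)$ and $Q=L(2)$, and
  $\Phi_6(V)=V(5)=L(2)$; see \cite{LT} and
  \cite[Tables 10.1, 10.2]{LS}. The weights of $\sigma$ on $N$ are odd
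  and at most $9$. Branching through $A_5A_2$ \cite{McKP}, we find
  \begin{gather*}
    \elie_7(-2)=\bw^2P\otimes Q, \qquad N(9)=P, \qquad
    N(7)=\bw^3P\otimes Q,\\
    N(5)=\bw^2Q\oplus\Sym^2Q\oplus(\mathfrak{sl}(P)\otimes\bw^2Q).
  \end{gather*}
  These decompositions hold for $p=7$, because the highest weights lie
  in the closure of the lowest alcove. In particular $N(5)$ is tilting
  for $C_1$. We will show that $\Phi_6(N)$ is a summand of it.

  As an $S$-module, $N$ is a sum of copies of $T(9)$, $T(7)$, $L(5)$,
  $L(3)$ and $L(1)$. On $T(9)$ the kernel of $e$ has weights $9$ and
  $3$. On $T(7)$ it is spanned by a highest weight vector $v$ and by
  $fv$. So $f$ is injective on $N(7)$, and
  \begin{equation}
    \label{eq:phi6}
    \Phi_6(N)=K_5/fK_7, \qquad\text{where } K_i=\ker e\cap N(i).
  \end{equation}

  We claim that $f:N(7)\to N(5)$ is a split injection of
  $C_1$-modules. For $C_1$ we have
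  $\bw^2P\cong\bw^3P\cong L(2)\oplus L(6)$. The element $f$ is a
  non-zero $C_1$-invariant of $\bw^2P\otimes Q$, so it is a
  non-degenerate tensor in $L(2)\otimes Q$. The action map
  $\elie_7(-2)\otimes N(7)\to N(5)$ is surjective, because $N$ is
  simple for $\elie_7$ and $\elie_7(-2)$ generates the negative part
  of $\elie_7$. By equivariance, its component in
  $\bw^2Q\oplus\Sym^2Q=Q\otimes Q$ is therefore given by the pairing
  $\bw^2P\otimes\bw^3P\to k$, up to a non-zero scalar on each of the
  two summands.

  It follows that the component of $f$ in $Q\otimes Q$ is an
  isomorphism on $L(2)\otimes Q\subset N(7)$, and is zero on the
  complement $L(6)\otimes Q$. So $f$ embeds this complement in
  $\mathfrak{sl}(P)\otimes\bw^2Q$. The cokernel $Z$ has weights at
  most $10$. As $6$ is linked to no other dominant weight $\le12$,
  \[
    \Ext^1_{C_1}(Z,L(6)\otimes L(2))
    =\Ext^1_{C_1}(Z\otimes L(2),L(6))=0 .
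  \]
  This proves the claim.

  The invariant form on $N$, twisted by a Weyl group element of $S$,
  gives a non-degenerate $C_1$-invariant form on each $N(i)$. For
  these forms $e$ and $f$ are adjoint up to sign. So $e:N(5)\to N(7)$
  is a split surjection, and $K_5$ is a summand of $N(5)$. Also
  $N(7)=K_7\oplus fN(9)$, since $ef$ acts on $N(9)$ as the non-zero
  scalar $9$. By the claim, $fK_7$ is then a summand of $N(5)$, and
  hence of $K_5$. Now \eqref{eq:phi6} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exceptional} for $E_8$ with $p=7$]
  Suppose first that $X$ lies in the Lie algebra of $D_8$ or of
  $A_1E_7$. By Lemma \ref{lem:subgroup} and the result for $E_7$, it
  is totally balanced unless we are in the second case and its
  component in $\elie_7$ is regular. This happens exactly for the
  orbits $E_7$ and $E_8(a_3)$ \cite[Table 5.24]{Th}. For these, $U$ is
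  balanced and $N$ is not. As $N$ is a summand of
  $U\otimes(U\otimes N)$, the module $U\otimes N$ is not balanced. By
  \eqref{eq:A1E7}, neither is $M$.

  It remains to show that $M$ is admissible for the three orbits of
  $E_8$ in \eqref{eq:six}.

  \emph{The orbit $E_8(a_2)$.} Here $\sigma=\varpi_5^\vee$. The spaces
  $\glie(0)$, $\glie(2)$ and $\glie(4)$ have dimensions $40$, $30$ and
  $10$, and $\glie(i)=0$ for $i>5$. So $C_G(z)$ has dimension $120$
  and type $D_8$. Let $W$ and $\Sigma_\pm$ be the natural and
  half-spin modules for $\Spin_{16}$, labelled so that
  \[
    \glie=\bw^2W\oplus\Sigma_+, \qquad
    M\oplus k\oplus\Sigma_+\cong
    \Sym^2W\oplus\bw^4W\oplus(W\otimes\Sigma_-).
  \]
  Lift $\psi$ to $\Spin_{16}$. The weights of $S$ on $\bw^2W$ are
  even, and the highest is $4$, with multiplicity $10$. This forces
  $W\cong L(2)^{\oplus5}\oplus k$. Hence the connected group
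  $\psi(S)C^\circ$ lies in a subgroup $\Spin_{15}$ of $C_G(z)$. For
  this subgroup $W=W'\oplus k$ and $\Sigma_+\cong\Sigma_-$, and both
  $W'$ and $\Sigma_+$ are summands of $\glie$. They are therefore
  admissible, and so is $M$.

  \emph{The orbits $E_8$ and $E_8(a_1)$.} Consider
  $A_1E_7\subset E_8$. For $X$ of type $E_8$ we may take
  $\psi(s)=s\,\psi'(s)$, where $S$ is identified with the factor $A_1$
  and $\psi':S\to E_7$ belongs to the orbit $A_4+A_2$. The weights of
  $\psi'$ on $V$ are even. For $X$ of type $E_8(a_1)$ we may take
  $\psi(S)\subset E_7$, and then the weights on $V$ are odd. In both
  cases $z$ is the central involution of $A_1E_7$, so
  $C_G(z)=A_1E_7$.

  By \eqref{eq:A1E7}, we have $M=M'\oplus(U\otimes N)$, where $M'$ is
  a sum of summands of $\glie$ and of $\glie\otimes\glie$. So $M'$ is
  admissible. The tilting $S$-module $U\otimes N$ has only odd
  weights, so $\Phi_j(U\otimes N)=0$ for $j=1,3,5$. Thus $\Phi_j(M)$
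  is balanced for $j=1,3,5$. By \eqref{eq:delta}, $\delta_M$ vanishes
  on $[0,42]$. By \eqref{eq:delta} again, $\Phi_2(M)$ and $\Phi_4(M)$
  are balanced. It remains only to show that $\Phi_6(U\otimes N)$ is
  balanced.

  Let $X$ have type $E_8$. The image of $C^\circ$ in $A_1E_7/E_7$ is
  central, so $C^\circ\subset E_7$. Since $(U,e)=J_2$, formula
  \eqref{eq:tensor} gives
  \[
    \Phi_6(U\otimes N)\cong\Phi_5(N), \qquad
    \Phi_4(U\otimes N)\cong\Phi_3(N)\oplus\Phi_5(N).
  \]
  So $\Phi_6(U\otimes N)$ is a summand of the balanced module
  $\Phi_4(M)$.

  Let $X$ have type $E_8(a_1)$. Then $C^\circ=A_1C_1$, with $C_1$ as
  in Lemma \ref{lem:a1a1}, and $S$ acts trivially on $U$. The module
  $\Phi_6(U\otimes V)=U\otimes L(2)$ is balanced, because $\glie$ is
  admissible. Both $k$ and $L(2)$ are summands of $L(2)^{\otimes2}$.
  So by T1, each indecomposable tilting $C_1$-module is a summand of
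  $L(2)^{\otimes i}$ for all large $i$. Also $U$ is a summand of
  $U^{\otimes i}$ for odd $i$. By Lemma \ref{lem:a1a1}, each
  indecomposable summand of $\Phi_6(U\otimes N)=U\otimes\Phi_6(N)$ is
  therefore a summand of a tensor power of $U\otimes L(2)$, and is
  balanced.
\end{proof}

\subsection{Consequences}

We return to an arbitrary simply connected quasisimple group $G$ in
good characteristic.

\begin{cor}
  \label{cor:final}
  \begin{enumerate}
  \item If $u=\theta(X)$ has order $p$, then $u$ and $X$ have the same
    partition on every tilting $G$-module.
  \item Every $X\in\NN$ is totally balanced if and only if $G$ is one
    of the following: $\SL_n$ or $\SP_n$ with $n<2p$; $\Spin_n$ with
    $n<3p$; $G_2$, $F_4$ or $E_6$; $E_7$ or $E_8$ with $p>7$.
  \end{enumerate}
\end{cor}

\begin{proof}
  For (1), note that $1,\dots,p$ lie in $\PP_p$, and that the classes
  listed in Theorem \ref{thm:exceptional} have order $p^2$. For (2),
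  the least positive integer outside $\PP_p$ is $2p$, and for odd $p$
  the least odd one is $3p$. In the orthogonal case, even parts occur
  in pairs.
\end{proof}

\begin{rem}
  When $p$ is very good, the classification is the same for every
  group isogenous to $G$. Indeed, the center of $G$ acts trivially on
  the tilting module $T(\lambda)\otimes T(\lambda)^\vee$. By
  Proposition \ref{prop:closure}, this module is balanced if and only
  if $T(\lambda)$ is.
\end{rem}

\end{document}
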